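# Ample vector bundles with sections vanishing on fibered varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the smooth zero locus, of codimension $r$, of a section of an ample vector bundle $\mathcal E$ of rank $r$ on a complex projective manifold $X$. We show that every minimal model program for $K_X+\det\mathcal E$ restricts to a birational contraction of $Z$. We use this to lift fibrations from $Z$ to $X$ with no assumption on polarizations. A morphism $Z\to W$ with rationally connected general fiber of dimension $d>0$ extends to $X$ if $d>\min(r,\dim W+1)$, or if $W$ is not uniruled. The bound is sharp for all $r$ and all $\dim W>0$.

## 1. Introduction

A projective manifold can often be recognized from one of its ample divisors, as long as the morphisms defined on the divisor can be carried over to the ambient space. We study this lifting problem in higher codimension.

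Let $Z\subset X$ be the zero locus of a section of an ample vector bundle $\mathcal E$ of rank $r$, smooth and of codimension $r$. For $\dim Z\ge3$, Andreatta and Occhetta [AO99, Theorem 3.4] proved that a Fano–Mori contraction of $Z$ supported by $K_Z+\tau H_Z$, with $\tau\ge2$, lifts to $X$ provided that

$$H_Z \text{ extends to an ample line bundle on } X. \tag{1.1}$$

They also showed that some hypothesis is needed. Since (1.1) depends on the embedding, one would like to replace it with conditions on $Z$ and $r$ alone.

For contractions of fiber type we find the exact numerical condition. Let $\varphi:Z\to W$ be a surjective morphism whose general fiber is rationally connected of dimension $d\ge1$, and let $m=\dim W$. Our main result, theorem (5.2), says that $\varphi$ extends to $X$ whenever

$$d>\min(r,\,m+1), \tag{1.2}$$

and that it extends for all $d$ and $r$ when $W$ is not uniruled. In particular $\dim Z\ge 2\dim W+2$ suffices in every codimension. For each triple of positive integers $(r,d,m)$ violating (1.2) there is a $\mathbb P^d$-bundle which does not lift (5.4). When $d$ and $r$ are both at least $m+2$, the fibers may be arbitrary, as long as $Z$ is not of general type (4.1).

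The tool, developed in section 3, is a version of the lifting theorem for a whole minimal model program. We prove that the steps of a program for $K_X+\det\mathcal E$ can be undone outside a set of codimension at least $r+2$. It follows that the program restricts to $Z$ (3.5), and that a uniruled $Z$ has the same maximal rationally connected quotient as $X$ (3.6).

Sommese conjectured that every morphism with $d>r$ extends, and proved this for $r=1$ [So76]. For rationally connected fibers and $d>r$, Beltrametti, de Fernex and Lanteri [BdFL08] extended $\varphi$ as a rational map. De Fernex and Lau [dFL20] showed that this map is a morphism under assumptions on the special fibers. We rely on these papers for $d>r$; our main contribution is the range $d\le r$, which the conjecture does not address.

In that range, earlier results concern unsplit families of curves [BdFL08], or special bases: minimal manifolds [AO99, Corollary 4.4], surfaces of nonnegative Kodaira dimension [AO02], and varieties of positive geometric genus [Oc06]. The case of $\mathbb P^1$-bundles which are ample divisors was settled by Litt and Liu [Lit17, Liu19].

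## 2. Notations and generalities

We work over $\mathbb C$. For the cone, base point free and vanishing theorems and for the negativity lemma we refer to [KMM87] and [KM98]. Projective bundles parametrize one-dimensional quotients.

**Theorem 2.1** ([So78], [La04, §7.1], [Fu84, Example 12.1.3]). *Let $\mathcal E$ be an ample vector bundle of rank $r$ on a projective manifold $X$ of dimension $n$, and let $Z$ be the zero set of a section.*

1. *$Z$ meets every closed subvariety of $X$ of dimension at least $r$.*
2. *$H^i(X,Z;\mathbb Z)=0$ for $i\le n-r$. In particular $Z$ is connected if $n>r$.*
3. *If $Z$ is smooth of dimension $n-r\ge3$, then $\operatorname{Pic}(X)\cong\operatorname{Pic}(Z)$ and $N_1(Z)\cong N_1(X)$.*

**Lemma 2.2.** *Let $\mathcal E$ be an ample vector bundle of rank $r$ on a projective manifold $F$ of dimension $g>0$. If $-K_F-\det\mathcal E$ is nef, then $g\ge r-1$. If it is ample, then $g\ge r$, and equality implies $(F,\mathcal E)\cong(\mathbb P^r,\mathcal O(1)^{\oplus r})$.*

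**Proof.** $F$ is Fano, so by Mori's theorem it contains a rational curve $C$ with $-K_F\cdot C\le g+1$. Moreover $\det\mathcal E\cdot C\ge r$. This gives the inequalities. The equality case is due to Ye and Zhang [YZ90]. $\square$

**Definition 2.3.** A birational map $X\dashrightarrow X'$ of normal projective varieties is a *birational contraction* if its inverse contracts no divisor. We write $D'$ for the push-forward of a divisor $D$.

Suppose that $X$ and $X'$ are $\mathbb Q$-factorial, and let $p,q$ be the projections from a common resolution. The map is *$D$-nonpositive* if $p^*D-q^*D'$ is effective. It is *$D$-negative* if, in addition, the support of this divisor contains the strict transform of every contracted divisor of $X$.

A finite sequence of steps of a $D$-minimal model program is $D$-negative.

**Theorem 2.4** ([BCHM10]). *Let $X$ be a projective manifold and $D\sim_{\mathbb Q}K_X+\Delta$, with $\Delta$ ample and $(X,\Delta)$ klt. There are a finite $D$-minimal model program $X\dashrightarrow X'$, with $(X',\Delta')$ $\mathbb Q$-factorial and klt, and a morphism $f:X'\to Y$ with connected fibers onto a normal variety, such that:*

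1. *if $D$ is pseudoeffective, $D'$ is $\mathbb Q$-linearly equivalent to the pull-back of an ample $\mathbb Q$-divisor on $Y$;*
2. *otherwise $f$ is the contraction, of fiber type, of a $D'$-negative extremal ray.*

We use two more results from [BCHM10]. Klt flips exist. Every projective variety admits a projective birational morphism from a $\mathbb Q$-factorial terminal variety whose canonical divisor is relatively nef.

**2.5.** A dominant rational map is *almost holomorphic* if it restricts to a proper morphism between dense open subsets. The maximal rationally connected (MRC) fibration of a projective manifold is almost holomorphic [Ko96, IV.5].

By [GHS03], the MRC fibration is, birationally, the only dominant rational map with rationally connected general fiber and non-uniruled base. Also by [GHS03], maps with rationally connected general fibers are closed under composition. Klt log Fano varieties are rationally connected [Zh06].

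## 3. Restriction of the minimal model program

**3.1.** From now on $X$ is a projective manifold of dimension $n$ and $\mathcal E$ is an ample vector bundle of rank $r$ on $X$. The zero scheme $Z$ of a section of $\mathcal E$ is assumed smooth of dimension $N=n-r\ge2$. Its normal bundle is $\mathcal E_Z$. We set
$$D=K_X+\det\mathcal E,\qquad\text{so that}\qquad D|_Z=K_Z.$$

We begin with two bounds on fibers. The method of the first, counting zeros of a Hilbert polynomial, goes back to Fujita; see [An95]. The second uses the other extremal ray of $\mathbb P(\mathcal E)$, as in [AM97]. We give proofs because we need the borderline case, in which the canonical divisor is not Cartier.

**Lemma 3.2.** *Let $P$ be a klt variety, $\psi:P\to T$ a projective birational morphism and $\xi$ a $\psi$-ample Cartier divisor. Let $s>0$ be the largest dimension of a fiber, and let $F$ be an $s$-dimensional component of a fiber.*

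*Let $\Lambda$ be a $\mathbb Q$-Cartier Weil divisor which is Cartier at the generic point of $F$. If $\Lambda-K_P$ is $\psi$-nef and $\Lambda\equiv-\lambda\xi$ over $T$, then $s\ge\lambda$.*

**Proof.** Let $j\ge0$ be an integer. Since $\psi$ is birational, Kawamata–Viehweg vanishing gives $R^s\psi_*\mathcal O(\Lambda+j\xi)=0$. The functor $R^{s+1}\psi_*$ vanishes on coherent sheaves. Hence $H^s$ vanishes on every quotient of $\mathcal O(\Lambda+j\xi)$ supported on $F$.

Choose a resolution $\mu:\tilde F\to F$ such that $M=\mu^*\mathcal O(\Lambda)/\text{torsion}$ is invertible. The cokernel of $\mathcal O(\Lambda)\to\mu_*M$ is supported in dimension $<s$. For $i>0$, the sheaf $R^i\mu_*M$ is supported in dimension $<s-i$. Therefore $H^s(\tilde F,M+j\xi)=0$, that is,
$$H^0(\tilde F,K_{\tilde F}-M-j\xi)=0\qquad(j\ge0).$$

If $k\Lambda$ is Cartier, the map $\mathcal O(\Lambda)^{\otimes k}\to\mathcal O(k\Lambda)$ is an isomorphism at the generic point of $F$. So $\mu^*\Lambda\sim_{\mathbb Q}M+\Delta$ with $\Delta$ effective.

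The class $-M-j\xi-\Delta\equiv(\lambda-j)\xi$ is nef and big on $\tilde F$ for $j<\lambda$. By Nadel vanishing [La04, 9.4.8] and the displayed equality, the polynomial
$$j\mapsto\chi\big(\tilde F,\mathcal O(K_{\tilde F}-M-j\xi)\otimes\mathcal J(\Delta)\big)$$
vanishes at all integers $j$ with $0\le j<\lambda$. Its degree is exactly $s$, so $s\ge\lambda$. $\square$

**Lemma 3.3.** *Let $V$ be a klt variety and $h:V\to S$ the birational contraction of an extremal ray $R$. Let $\mathcal F$ be an $h$-ample vector bundle of rank $r$.*

1. *If $(K_V+\det\mathcal F)\cdot R\le0$, then $h$ has a fiber of dimension at least $r$.*
2. *If $(K_V+\det\mathcal F)\cdot R<0$ and all fibers have dimension at most $r$, then $\operatorname{Sing}V$ contains an $r$-dimensional component of a fiber.*

**Proof.** Let $\pi:P=\mathbb P(\mathcal F)\to V$, with tautological divisor $\xi$. Then
$$K_P+r\xi=\pi^*(K_V+\det\mathcal F),$$
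so $-K_P$ is ample over $S$.

If $r=1$, put $\psi=h$. If $r\ge2$, the cone of curves of $P$ over $S$ has two rays. Let $\psi$ be the contraction over $S$ of the ray not contracted by $\pi$.

In both cases $\pi$ maps the fibers of $\psi$ finitely into fibers of $h$, so $\psi$ is birational. Over the target of $\psi$ we have $-K_P\equiv\tau\xi$ with $\tau\ge r$, and $\tau>r$ in case 2.

Lemma (3.2) with $\Lambda=-r\xi$ gives a component $F$ of a fiber of $\psi$ with $\dim F\ge r$. This proves 1.

In case 2 we have $\dim F=r$, and $\pi(F)$ is a component of a fiber of $h$. If $\pi(F)\not\subset\operatorname{Sing}V$, we can apply (3.2) with $\Lambda=K_P$. This gives $r\ge\tau$, a contradiction. $\square$

The bundle $\mathcal E$ does not survive a flip. However, it does live on the graph of the whole program, and we apply the lemma there.

**Proposition 3.4.** *Let $X\dashrightarrow X'$ be a $D$-nonpositive birational contraction to a $\mathbb Q$-factorial projective variety. There is a closed set $B\subset X'$ of codimension at least $r+1$ such that the inverse map is an open immersion $X'\setminus B\to X$. If the contraction is $D$-negative, $B$ can be taken of codimension at least $r+2$.*

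**Proof.** Let $V$ be a $\mathbb Q$-factorial terminal model of the graph, with $K_V$ nef over the graph. Let $p:V\to X$ and $q:V\to X'$ be the projections. The divisor
$$G=K_V+p^*\det\mathcal E-q^*D'=(K_V-p^*K_X)+(p^*D-q^*D')$$
is effective and $q$-exceptional. Since $X$ is smooth, the first summand contains every $p$-exceptional divisor. So, in the $D$-negative case, the support of $G$ contains every $q$-exceptional divisor.

Let $U\subset X'$ be open, and let $R$ be a $K_V$-negative extremal ray of $q^{-1}(U)$ over $U$. No curve in $R$ is contracted by $p$, because $K_V$ is nef over the graph. Thus $p^*\mathcal E$ is relatively ample for the contraction of $R$, and lemma (3.3) applies to this contraction.

Suppose that $G\cdot R\ge0$ for all such rays. Since $p^*\det\mathcal E$ is nef, the cone theorem shows that $G$ is nef over $U$. The negativity lemma then gives $G=0$ over $U$.

*The nonpositive case.* Let $B$ be the set of points whose fiber under $q$ has dimension at least $r$. Then $\dim B\le n-1-r$. Put $U=X'\setminus B$.

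By (3.3.1) every ray $R$ as above has $G\cdot R>0$. Hence $G=0$ over $U$, and there are no such rays. So $K_V$ and $p^*\det\mathcal E$ are both nef over $U$, and their sum is numerically trivial over $U$. It follows that $p$ contracts the fibers of $q$ over $U$, and the inverse map is a morphism on $U$.

*The negative case.* Let $B$ be the set of points whose fiber either has dimension at least $r+1$, or meets $\operatorname{Sing}V$ in dimension at least $r$. Since $\dim\operatorname{Sing}V\le n-2$, we have $\dim B\le n-2-r$. Put $U=X'\setminus B$.

By (3.3.2) every ray $R$ as above has $G\cdot R\ge0$, so $G=0$ over $U$. Thus $q$ has no exceptional divisor over $U$. Since $X'$ is $\mathbb Q$-factorial, $q$ is an isomorphism over $U$, and again the inverse map is a morphism on $U$.

In both cases $U\to X$ is a birational morphism to a smooth variety which contracts no divisor. By purity of the exceptional locus it is an open immersion. $\square$

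**Theorem 3.5** (Restriction of the program). *Let $X,\mathcal E,Z$ be as in (3.1), and let $X\dashrightarrow X'$ be a finite sequence of steps of a $D$-minimal model program. This map is an isomorphism at the generic point of $Z$. Let $Z'$ be the normalization of the strict transform of $Z$. Then $Z\dashrightarrow Z'$ is a birational contraction, $Z'$ has canonical singularities, and $K_{Z'}\sim_{\mathbb Q}D'|_{Z'}$.*

*If the program ends with $f:X'\to Y$ as in (2.4), then $\dim f(Z')=\min(N,\dim Y)$. Moreover:*

1. *if $D$ is pseudoeffective, $K_{Z'}$ is semiample and $\kappa(Z)=\min(N,\dim Y)$;*
2. *otherwise $Z'\to Y$ is surjective, and its general fiber is a point or a Fano variety with canonical singularities.*

**Proof.** Take $B$ as in (3.4), so that $\dim B\le N-2$. Regard $U=X'\setminus B$ also as an open subset of $X$, and put $Z^0=Z\cap U$. An intersection of $N$ general members of base point free linear systems on $X'$ misses $B$. If it is nonempty, it has dimension $r$ and meets $Z^0$ by (2.1.1).

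Using very ample systems, we see that $Z^0\ne\emptyset$. The complement of $Z^0$ in $Z'$ maps finitely to $B$, so it has codimension at least two. Hence $Z\dashrightarrow Z'$ is a birational contraction, and adjunction on $Z^0$ gives $K_{Z'}\sim_{\mathbb Q}D'|_{Z'}$.

Take a common resolution of $X$ and $X'$ which is an isomorphism over $U$. On it $p^*D=q^*D'+G$, with $G$ effective and supported outside $U$. Let $\tilde Z$ be a resolution of the strict transform of $Z$ which is an isomorphism over $Z^0$. Then
$$K_{\tilde Z}\sim_{\mathbb Q}q^*K_{Z'}+K_{\tilde Z/Z}+G|_{\tilde Z}.$$
The last two terms are effective and exceptional over $Z'$. So $Z'$ is canonical.

Now let $k=\min(N,\dim Y)$. Intersect the pull-backs of $k$ general hyperplane sections of $Y$ with $N-k$ general hyperplane sections of $X'$. The result meets $Z^0$. Thus $f(Z')$ meets a general linear section of codimension $k$, and $\dim f(Z')=k$. Statement 1 follows.

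For statement 2, let $F$ be a general fiber of $f$, of dimension $g$. If $g\le r+1$, then $\dim B<\dim Y$, so $F\subset U$. In that case $F$ is smooth and $-K_F-\det\mathcal E_F$ is ample. By (2.2) we therefore have $g\ge r$ in all cases, and $Z'\to Y$ is surjective.

If $g=r$, then $(F,\mathcal E_F)\cong(\mathbb P^r,\mathcal O(1)^{\oplus r})$. The intersection $Z\cap F$ is a finite linear subspace, hence a point.

If $g>r$, let $F_1\subset F$ be a general complete intersection of dimension $r+1$. It lies in $U$ and is smooth. It meets every connected component of the fiber of $Z'\to Y$, and $Z\cap F_1$ is connected by (2.1.2). So that fiber is connected. Being general, it has canonical singularities, and its anticanonical divisor is the restriction of $-D'$, which is ample. $\square$

**Corollary 3.6.** *If $Z$ is uniruled, the MRC fibration of $X$ is defined at the generic point of $Z$ and restricts to the MRC fibration of $Z$.*

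**Proof.** By (3.5.1), $D$ is not pseudoeffective. By (3.5.2) and (2.5), both $X\dashrightarrow Y$ and its restriction to $Z$ are dominant with rationally connected general fibers. Composing them with the MRC fibration of a resolution of $Y$ gives the MRC fibrations of $X$ and $Z$. $\square$

## 4. Lifting of fibrations

In this section $\varphi:Z\to W$ is a surjective morphism onto a projective variety of dimension $m\ge1$, and $d=N-m\ge1$. We say that $\varphi$ *lifts* if it is the restriction of a morphism $X\to W$.

**Theorem 4.1.** *Let $X,\mathcal E,Z$ be as in (3.1), with $Z$ not of general type. If $d\ge m+2$ and $r\ge m+2$, then $\varphi$ lifts.*

By Stein factorization we may assume that $W$ is normal and that $\varphi$ has connected fibers. By (2.1.3) there is a divisor $A$ on $X$ such that $A|_Z$ is linearly equivalent to the pull-back of an ample divisor on $W$.

Since $2m+2\le N$, the map $H^{2m+2}(X,\mathbb Z)\to H^{2m+2}(Z,\mathbb Z)$ is injective. Therefore
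$$A^{m+1}\equiv0\quad\text{on }X.$$

We shall prove that $A$ is semiample. Call a step of a program *$A$-trivial* if the transform of $A$ has degree zero on the contracted ray. After a sequence of such steps $X\dashrightarrow X_i$, the divisors $A$ and $A_i$ have the same pull-back to a common resolution. In particular $A_i^{m+1}\equiv0$.

**Lemma 4.2.** *Under the assumptions of (4.1), let $X\dashrightarrow X_i$ be a sequence of $A$-trivial steps of a $D$-minimal model program. Let $R$ be an extremal ray of $X_i$ which is negative for some klt pair on $X_i$. If $D_i\cdot R\le0$, then $A_i\cdot R=0$.*

**Proof.** Suppose that $A_i\cdot R\ne0$, and let $h$ be the contraction of $R$. One of $\pm A_i$ is $h$-ample and $A_i^{m+1}\equiv0$. So every fiber of $h$ has dimension at most $m\le r-2$.

If $h$ is of fiber type, its general fiber $F$ misses the set $B$ of (3.4). Then $F$ is a submanifold of $X$ with $-K_F-\det\mathcal E_F$ nef. This contradicts (2.2).

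If $h$ is birational, let $X_i\dashrightarrow X^+$ be the corresponding divisorial contraction or flip. The variety $X^+$ is $\mathbb Q$-factorial, and $X\dashrightarrow X^+$ is $D$-nonpositive.

Let $T$ be the normalized graph of $X_i\dashrightarrow X^+$, with projections $\alpha$ to $X_i$ and $\beta$ to $X^+$. The map $\beta$ is not an isomorphism, and $\alpha$ maps its fibers finitely into fibers of $h$. Hence the fibers of $\beta$ have dimension at most $m$, and the $\beta$-exceptional divisor
$$\Theta=\alpha^*A_i-\beta^*A^+$$
is nonzero.

Let $\Theta_0$ be a component of $\Theta$. Its image in $X^+$ has codimension at most $m+1\le r$. By (3.4), $X^+$ is identified with an open subset of $X$ near the generic point of this image. So $\Theta_0$ has the same coefficient in the pull-backs of $A^+$ and of $A$.

Since the earlier steps are $A$-trivial, $\Theta_0$ also has the same coefficient in the pull-backs of $A$ and of $A_i$. Its coefficient in $\Theta$ is therefore zero, a contradiction. $\square$

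**Proof of theorem (4.1).** Take $X\dashrightarrow X'$ and $f:X'\to Y$ as in (2.4), with $\Delta\sim_{\mathbb Q}\det\mathcal E$. By (4.2) and induction, every step is $A$-trivial.

**Claim.** $A'$ is numerically trivial on the fibers of $f$.

If $D$ is not pseudoeffective, this follows from (4.2). Otherwise, suppose that $A'\cdot C\ne0$ for a curve $C$ contracted by $f$. Choose a small rational number $\varepsilon$ such that $\varepsilon A'\cdot C<0$ and $\det\mathcal E+\varepsilon A$ is ample. Choose a klt boundary $\Delta_\varepsilon\sim_{\mathbb Q}\det\mathcal E+\varepsilon A$ on $X$.

Every step of our program is $(K_X+\Delta_\varepsilon)$-negative, so $(X',\Delta'_\varepsilon)$ is klt. The divisor $K_{X'}+\Delta'_\varepsilon$ is numerically equivalent to $\varepsilon A'$ over $Y$, and so it is not $f$-nef. The cone theorem gives a negative extremal ray $R$ contracted by $f$. It has $D'\cdot R=0$ and $A'\cdot R\ne0$, against (4.2). This proves the claim.

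The divisor $-(K_{X'}+\Delta')$ is $f$-nef and $\Delta'$ is big. Write $\Delta'$, up to $\mathbb Q$-linear equivalence, as the sum of a klt boundary and an ample $\mathbb Q$-divisor. The relative base point free theorem and the claim then give
$$A'\sim_{\mathbb Q}f^*A_Y$$
for a $\mathbb Q$-Cartier $\mathbb Q$-divisor $A_Y$ on $Y$.

By (3.5), $Z'\to Y$ is surjective. Indeed, in the pseudoeffective case $\kappa(Z)<N$ forces $\dim Y<N$.

On a common resolution of $Z$ and $Z'$, the pull-back of $A_Y$ agrees with that of $A|_Z$, so it is semiample. Semiampleness descends under surjective morphisms onto normal projective varieties, by Stein factorization and taking norms [Fj83, 1.20]. Thus $A_Y$ is semiample, and so are $A'$ and $A$.

Let $\Phi:X\to W'$ be the morphism with connected fibers defined by $A$. Then $\Phi|_Z=\pi\circ\varphi$ with $\pi:W\to W'$ finite. Since $A^{m+1}\equiv0$, we have $\dim W'\le m$, so $\pi$ is surjective.

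A general fiber of $\Phi$ is a connected manifold of dimension $d+r>r$. By (2.1.2) its intersection with $Z$ is connected. So $\pi$ is birational, and it is an isomorphism because $W'$ is normal. $\square$

The next result shows that special fibers never obstruct a lifting. Its last step is the classical dimension count, used also in [dFL20].

**Proposition 4.3.** *Let $X,\mathcal E,Z$ be as in (3.1). Let $\Phi:X\dashrightarrow W$ be an almost holomorphic map which is defined at the generic point of $Z$ and restricts to $\varphi$. Then $\Phi$ is a morphism.*

**Proof.** Let $\Phi:X^0\to U$ be proper, with $X^0\subset X$ and $U\subset W$ dense and open. Its fibers meet $Z$ by (2.1.1). The set $Z\cap X^0$ is open in $Z$ and proper over $U$, so it equals $\varphi^{-1}(U)$.

Embed $W$ in a projective space $\mathbb P$. We may assume that $W\setminus U$ is a hypersurface section. Let $\Gamma$ be its pull-back to $Z$. Let $\mathcal I$ be the ideal of $Z$, and let $Z_j$ be the subscheme defined by $\mathcal I^j$.

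**Claim.** For each $j\ge1$, the restriction of $\Phi$ to $Z_j\setminus\Gamma$ extends to a morphism $Z_j\to\mathbb P$.

This is clear for $j=1$. Assume it for $j$. As $\mathbb P$ is smooth, the morphism extends locally to $Z_{j+1}$. Two local extensions differ by a section of
$$\mathcal V=\varphi^*T_{\mathbb P}\otimes S^j\mathcal E_Z^*.$$
The differences between $\Phi$ and the local extensions define a global section $\sigma$ of $\mathcal V(k\Gamma)/\mathcal V$, for some $k$. It suffices to prove that $\sigma=0$.

Suppose not, and let $\Gamma'\ne0$ be the polar divisor of $\sigma$. On each component of $\Gamma'$, the section $\sigma$ induces a nonzero section of $\mathcal V(\Gamma')$.

Put $e=\dim\varphi(\Gamma')\le m-1$. Cut $Z$ by the pull-backs of $e$ general hyperplanes of $\mathbb P$ and by $N-e-2$ general very ample divisors. We obtain a smooth connected surface $S$ on which $\varphi$ is not constant. The divisor $\Gamma'|_S$ is nonzero and is contracted by $\varphi$.

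By generality, $\mathcal V(\Gamma')$ has a nonzero section on every component $C$ of $\Gamma'|_S$. Since $\mathcal V^*|_C$ is ample, this gives $\Gamma'\cdot C>0$. Hence $(\Gamma'|_S)^2>0$.

But $\Gamma'|_S$ is orthogonal to $\varphi^*\mathcal O(1)|_S$, which is nef and not numerically trivial. This contradicts the Hodge index theorem and proves the claim.

Let $z\in Z$, and choose affine coordinates on $\mathbb P$ near $\varphi(z)$. Write the pull-back under $\Phi$ of one of them as $a/b$, with $a,b\in\mathcal O_{X,z}$ and $b\notin\mathcal I$. The schemes $Z_j$ have no embedded points, so the claim gives $a\in(b)+\mathcal I^j$ for all $j$. By Krull's theorem $a\in(b)$. Thus $\Phi$ is regular along $Z$.

Finally, compose $\Phi$ with a finite morphism $W\to\mathbb P^m$. This does not change its indeterminacy locus, which is therefore the common zero set of $m+1$ sections of a line bundle. If it were nonempty, its dimension would be at least $n-m-1\ge r$, and it would meet $Z$ by (2.1.1). So it is empty. $\square$

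## 5. Rationally connected fibrations and $\mathbb P^d$-bundles

We keep the notation of section 4. For $d>r$ we use the following result. It is [BdFL08, Theorem 3.6], applied to the deformations of a very free curve in a general fiber. The form stated here is established in [dFL20, §3], in the remark following that theorem and in the first part of the proof of the main result.

**Theorem 5.1.** *Let $X,\mathcal E,Z$ be as in (3.1). If the general fiber of $\varphi$ is rationally connected and $d>r$, there is an almost holomorphic map $X\dashrightarrow W$, defined at the generic point of $Z$, which restricts to $\varphi$.*

**Theorem 5.2** (Lifting of fibrations). *Let $X,\mathcal E,Z$ be as in (3.1). Let $\varphi:Z\to W$ be a surjective morphism onto a projective variety of dimension $m$, with rationally connected general fiber of dimension $d\ge1$. Then $\varphi$ lifts to $X$ in each of the following cases:*

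1. *$d>\min(r,m+1)$;*
2. *$W$ is not uniruled.*

*In particular this applies to Fano–Mori contractions of fiber type.*

**Proof.** Consider case 1. If $d>r$, combine (5.1) and (4.3). If $d\le r$, then $r\ge d\ge m+2$. Since $Z$ is uniruled, theorem (4.1) applies.

In case 2, $\varphi$ is the MRC fibration of $Z$. By (3.6) it is the restriction of the MRC fibration of $X$, which is almost holomorphic. We conclude by (4.3). $\square$

**Corollary 5.3.** *Assume in addition that $\dim Z\ge3$ and that $\varphi$ is the contraction of an extremal ray $R$. In both cases of (5.2), $R$ is an extremal ray of $X$. Moreover, every ample line bundle $H_Z$ satisfies (1.1) after a twist by a line bundle from $W$.*

*If $Z$ is the projectivization of a vector bundle on $W$, then $X$ is a $\mathbb P^{d+r}$-bundle over $W$.*

**Proof.** Let $\Phi$ be the lifting, and identify $N_1(Z)$ with $N_1(X)$. A curve contracted by $\Phi$ is orthogonal to $\varphi^*N^1(W)$, so its class lies in $R$. Hence $R$ is extremal in $X$, and $K_X\cdot R<K_Z\cdot R<0$.

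The extension of $H_Z$ to $X$ is positive on $R$. It is therefore $\Phi$-ample, and becomes ample after a twist from $W$. The last assertion now follows from [AO99, Corollary 4.2]. $\square$

Such a twist preserves scrolls, quadric fibrations and del Pezzo fibrations. So, for elementary contractions in the cases of (5.2), Theorems 4.1, 5.1 and 6.1 of [AO99] apply without assuming (1.1).

**Example 5.4.** Let $r,d,m$ be positive integers with $d\le\min(r,m+1)$. We realize $\mathbb P^d\times\mathbb P^m$ as in (3.1), in such a way that its projection onto $\mathbb P^m$ does not lift. The construction is in the spirit of [AO99, Example 4.10]; for $d=r$ compare [dFL20, §2].

Put $c=m+r+1$ and fix $t\ge c$. In $H^0(\mathbb P^d,\mathcal O(t))^{\oplus(m+1)}$, let $\Sigma$ be the closed cone of tuples whose common zero set has positive dimension.

Vanishing on a variety of positive dimension imposes at least $t+1$ conditions on a form of degree $t$. Choosing the first $d\le m+1$ forms one at a time, we see that $\operatorname{codim}\Sigma\ge t+1$. So a general linear subspace $L$ of dimension $c$ meets $\Sigma$ only in $0$.

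Failure of surjectivity of $L\otimes\mathcal O\to\mathcal O(t)^{\oplus(m+1)}$ at a given point is a condition of codimension $r+1>d$. For general $L$ we thus get an exact sequence of vector bundles on $\mathbb P^d$,
$$0\to\mathcal Q^*\to L\otimes\mathcal O\to\mathcal O(t)^{\oplus(m+1)}\to0,$$
with $\mathcal Q$ of rank $r$. The fibers of $\mathbb P(\mathcal Q)\to\mathbb P(L^*)$ are the zero sets of the nonzero elements of $L$. They are finite, so $\mathcal Q$ is ample.

On $X=\mathbb P^d\times\mathbb P(L)$ the bundle $\mathcal E=\mathcal Q\boxtimes\mathcal O(1)$ is ample. The composition $\mathcal Q^*\to L\otimes\mathcal O_X\to\mathcal O_X(0,1)$ is a section of $\mathcal E$, with zero scheme
$$Z=\mathbb P\big(\mathcal O(t)^{\oplus(m+1)}\big)\cong\mathbb P^d\times\mathbb P^m.$$

A line in a fiber of $Z\to\mathbb P^m$ has bidegree $(1,t)$ in $X$. Its class is interior to the cone of curves of $X$, so any morphism from $X$ to a projective variety which contracts it is constant. Hence $Z\to\mathbb P^m$ does not lift.

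**Remark 5.5.** Case 2 of [AO99, Proposition 4.9], whose existence was left open there, has $Z=\mathbb P^1\times\mathbb P^k$ and $X$ a $\mathbb P^{r+1}$-bundle over $\mathbb P^k$. It occurs exactly when $k\le\min(r,2)$.

Existence is (5.4) with $d=k$ and $m=1$. If $k>\min(r,2)$, the projection $Z\to\mathbb P^1$ lifts by (5.2). The lifting would be nonconstant on the fibers $\mathbb P^{r+1}$, which is impossible.

## 6. Some final considerations

By (5.2) and (5.4), condition (1.2) describes exactly the triples $(r,d,m)$ for which every rationally connected fibration lifts. The same holds for Fano–Mori contractions of fiber type and for $\mathbb P^d$-bundles.

For arbitrary fibers our answer is partial. In the range $d\le r$, theorem (4.1) and example (5.4) show that $d\ge m+2$ is the exact condition when $Z$ is not of general type. We have not been able to remove this last assumption. The relation $A^{m+1}\equiv0$ still holds when $Z$ is of general type, but $Z'$ may then fail to dominate $Y$, and the minimal model program no longer shows that $A$ is nef.

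For birational contractions, theorem (3.5) says that a program on $X$ induces a birational contraction of $Z$. It does not say that a prescribed birational extremal ray of $Z$ is extremal in $X$, and we make no claim about that question.
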